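\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\GFT}{\mathrm{GFT}}

\title{\bf Recruiting under Adverse Selection:\\ Tight Competition Complexity of Two-Sided Markets\\ with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many additional traders does a prior-independent double auction need to match the first-best gains from trade (GFT) of the original market? For independent private values under stochastic dominance, Cai et al.~\cite{CGJ26} showed that the answer is two. We answer the question for \emph{interdependent} values, where a trader's signal also affects what the good is worth to everyone else. Suppose that a signal moves any other trader's value by at most $\eps$ times as much as it moves its owner's, and let $\lambda$ be $\eps$ times the number of traders. Under the corresponding dominance condition, the competition complexity is $\Theta(1+\lambda\log(1/\delta))$, where $\delta\le 1/2$ is the typical gain of an efficient trade relative to the largest possible gain. The upper bound does not depend on the size of the market, and it is exactly two sellers at $\lambda=0$. The lower bound holds for every prior-independent mechanism that is ex post incentive compatible, individually rational, and weakly budget-balanced.

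The upper bound rests on a form of trade reduction that remains truthful for arbitrary asymmetric valuations with $\eps<1$. At every signal profile it executes each efficient trade, except possibly the last, with probability $g^{O(\eps/(1-\eps))}$, where $g$ is the gain of that trade. This exponent is optimal up to a constant factor. A deterministic variant handles traders of bounded capacity, never runs a deficit, and loses only $O(1+\lambda)$ in total at every profile. In smooth markets with $T$ traders its expected loss per trader is $O(1/T^2)$, which is the best possible rate even for private values.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A two-sided market must elicit information from both buyers and sellers without running a deficit. Myerson and Satterthwaite~\cite{MS83} showed that this rules out realizing all the gains from trade (GFT), and that the best feasible mechanism depends on the prior in a complicated way. McAfee's Trade Reduction mechanism~\cite{McA92} avoids the prior altogether and gives up at most one trade.

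Bulow and Klemperer~\cite{BK96} suggested measuring the cost of such simplicity in additional participants. Babaioff, Goldner, and Gonczarowski~\cite{BGG20} brought this question to double auctions. They asked how many traders must be recruited before a prior-independent mechanism matches the first-best GFT of the original market, and showed that no number suffices without an assumption relating the two sides. When buyers' values stochastically dominate sellers' costs, Cai, Liaw, Mehta, and Zhao~\cite{CLMZ24} proved that a constant number suffices. Cai et al.~\cite{CGJ26} then found the exact answer: with $m\ge n$, Seller Trade Reduction ($\STR$) on $m$ buyers and $n+2$ sellers matches the first best on $m$ buyers and $n$ sellers.

All of these two-sided results assume private values. The assumption fails in financial exchanges, spectrum markets, and other markets for assets with a resale value. There, a buyer's eagerness is itself a reason for sellers to demand more. Such \emph{adverse selection} is a second obstacle to trade, separate from market power, and it is the classical explanation of the bid--ask spread~\cite{GM85}. The original theorem of Bulow and Klemperer allows interdependent values, but no two-sided counterpart has been known.

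The missing ingredient is a mechanism. With interdependent values, trade reduction is in general neither truthful nor budget-balanced. Kojima and Yamashita~\cite{KY17} constructed the first ex post incentive compatible, individually rational, deficit-free double auction that is asymptotically efficient in this setting. Asymptotic efficiency says that the loss \emph{per trader} vanishes. A constant number of recruits can only pay for a \emph{total} loss that stays bounded as the market grows.

\subsection{Our Results}\label{subsec:results}

We extend both McAfee's guarantee and the two-sided Bulow--Klemperer theorem to interdependent values, and we prove matching lower bounds.

Each trader $i$ has a private signal $t_i$ and a value $v_i(t)$ that depends on the whole profile. The market has \emph{influence at most $\eps<1$} if raising a signal raises each other trader's value by between $0$ and $\eps$ times the rise in its owner's value. With $M$ buyers and $N$ sellers, the \emph{total influence} is $\lambda:=\eps(M+N)$. Private values have $\lambda=0$. If $v_i(t)$ is $t_i$ plus $\alpha$ times the average signal, then $\lambda\le\alpha$ in a market of any size. We scale money so that a single trade never gains more than $1$, and we write
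\[
\gamma:=\frac{12\eps}{1-\eps}.
\]

The first $m$ buyers and $n$ sellers are \emph{incumbents}, and $\OPT(m,n)$ is their expected first-best GFT. The \emph{typical gain} is the geometric mean of the gains of their efficient trades, weighted by those gains. It is at least the average gain per efficient trade. Our \emph{dominance} condition (Definition~\ref{def:dom}) covers both the model of~\cite{BGG20,CLMZ24,CGJ26} and the symmetric model of Milgrom and Weber~\cite{MW82}. Our mechanism, \emph{Soft $\STR$}, is prior-independent, ex post incentive compatible (EPIC), individually rational (IR), and weakly budget-balanced (WBB).

\begin{theorem}[Recruiting Overcomes Adverse Selection]\label{thm:main}
Let $m\ge n\ge1$. Consider a market that satisfies dominance, has influence at most $\eps<1$, and has typical gain at least $\delta$. If
\begin{equation}\label{eq:size}
M\ge\delta^{-\gamma}m\qquad\text{and}\qquad \delta^{-\gamma}n+2\le N\le M+2,
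\end{equation}
then the expected GFT of Soft $\STR$ is at least $\OPT(m,n)$. In particular, this conclusion holds if the total influence is at most $\lambda$ and there are $c$ additional buyers and $c+2$ additional sellers, where
\[
c\ \ge\ \lambda\bigl(1+12\ln(1/\delta)\bigr).
\]
\end{theorem}

The case $n\ge m$ follows by negating signals and values and exchanging the two sides. At $\lambda=0$, Theorem~\ref{thm:main} gives $\STR(m,n+2)\ge\OPT(m,n)$. This is the main theorem of~\cite{CGJ26}, with a new combinatorial proof that does not need independence.

The incentive properties of Soft $\STR$ require neither dominance nor symmetry, and its guarantee holds profile by profile. Let $g_k$ be the $k$-th highest buyer value minus the $k$-th lowest seller cost. Let $r$ be the number of trades that $\STR$ would make on the realized values, which is at least the efficient number minus one.

\begin{theorem}[Trade Reduction with Interdependent Values]\label{thm:mech}
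For arbitrary valuations with influence at most $\eps<1$, Soft $\STR$ is EPIC and IR for every outcome of its randomization. At every signal profile it is WBB, and its expected GFT is at least $\sum_{k=1}^{r}g_k^{\,1+\gamma}$.
\end{theorem}

Both theorems are tight, already in the \emph{linear market}
\begin{equation}\label{eq:linear}
v_i(t)=t_i+\beta\sum_{l}t_l,\qquad t\in[0,1]^{M+N},\qquad \beta:=\frac{\eps}{1-\eps},
\end{equation}
whose influence is exactly $\eps$.

\begin{theorem}[Mechanism-Independent Lower Bounds]\label{thm:lower}
Fix any prior-independent EPIC, IR, and WBB mechanism, possibly randomized and non-anonymous, for the linear market with $0<\eps<1$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item If $N\ge2$, the mechanism does not guarantee a constant fraction of $\sum_{k\le r}g_k^{1+\gamma'}$ at every profile for any $\gamma'<\eps/(1-\eps)$.
\item However many traders are recruited, there are i.i.d.\ signals for which its expected GFT is an arbitrarily small fraction of $\OPT(m,n)$.
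\item Let $\delta\in(0,1)$ and $m=n\ge\lambda\max\{1,\ln(1/\delta)\}$. If each side has fewer than $\frac{\lambda}{24}\ln(1/\delta)$ recruits, then there are i.i.d.\ signals with typical gain at least $\delta$ for which its expected GFT is less than $\OPT(n,n)$.
\end{enumerate}
\end{theorem}

Thus, for $\lambda>0$ and $\delta\le1/2$, the competition complexity in the worst case over market sizes is
\[
\Theta\bigl(1+\lambda\log(1/\delta)\bigr).
\]
Part (b) shows that the distribution-free bound of~\cite{CGJ26} is special to private values: at any positive influence, some dependence on the prior is unavoidable.

\paragraph{Extension to multi-unit traders.}
Our last result is deterministic and allows each trader to buy or sell up to $Q$ units.

\begin{theorem}[Bounded Loss at Every Profile]\label{thm:multi}
For arbitrary multi-unit valuations with marginal values in $[0,1]$ and influence at most $\eps<1$, there is a deterministic, prior-independent, EPIC, IR, and WBB mechanism with the following properties.
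\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item At every profile, it executes all but at most $2Q-1$ of the efficient trades whose gain is at least $3\eps$. Its total loss is at most $(2+2\lambda)Q$.
\item In a smooth market with $T$ traders (Definition~\ref{def:smooth}), its expected total loss is $O(1/T)$.
\end{enumerate}
\end{theorem}

For $Q=1$ and $\eps=0$, part (a) is McAfee's guarantee. Part (b) is a loss of $O(1/T^2)$ per trader. No Bayesian mechanism converges faster, even with independent uniform private values~\cite{SW02}. Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
& \textbf{Private values} & \multicolumn{2}{l}{\textbf{Interdependent values}}\\
\cmidrule(l){3-4}
& Previous work & Previous work & This work\\
\midrule
Recruits that suffice & $2$~\cite{CGJ26} & --- & $O(1+\lambda\log(1/\delta))$\\
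Recruits required & $2$~\cite{CGJ26} & --- & $\Omega(1+\lambda\log(1/\delta))$\\
Loss per trader, every profile & $O(1/T)$~\cite{McA92} & --- & $O((1+\lambda)/T)$\\
Expected loss per trader, smooth markets & $O(1/T^2)$~\cite{McA92} & vanishing~\cite{KY17} & $O(1/T^2)$\\
\bottomrule
\end{tabular}
\caption{Guarantees of prior-independent EPIC, IR, and WBB double auctions with $T$ traders of bounded capacity. The first two rows concern unit traders under dominance. The regularity assumptions behind the last row differ between papers.}\label{tab}
\end{table}

\paragraph{Scope.}
As is standard for ex post implementation, signals are one-dimensional and the designer knows the valuation functions. The designer knows nothing about the distribution of signals, including $\delta$. Soft $\STR$ balances its budget in expectation over its own randomness, which is the notion of WBB used in~\cite{CGJ26}. We have not optimized the constants $12$ and $24$.

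\subsection{Proof Overview}\label{subsec:overview}

\subsubsection{Upper Bound}

\paragraph{Restoring monotonicity.}
$\STR$ executes the $k$-th trade when $b^{(k)}\ge s^{(k+1)}$. The cost of the $k$-th seller does not appear in this test. If she lowers her signal, she lowers $b^{(k)}$ and may lose her trade, so no payments make the rule truthful. We replace $s^{(k+1)}$ by $(1-\eps)s^{(k+1)}+\eps s^{(k)}$. The weight $\eps$ on her own cost offsets the largest effect she can have on the buyer.

\paragraph{Paying for adverse selection.}
A buyer's price is determined at his threshold signal, where everyone values the good less than at the true profile. A seller's price is determined where everyone values it more. Together with the softened test, this creates a deficit of order $\eps\cdot\GFT$. To cover it, we require each trade to gain at least a random wedge $\Delta$, with $\Pr[\Delta\le y]=y^\gamma$. The wedge collects an $\Omega(\gamma)$ share of the surplus at every scale when $\gamma$ is small, and it keeps a trade of gain $g$ with probability $g^\gamma$.

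\paragraph{Paying for the lost trades.}
Enlarging both sides by a factor $\delta^{-\gamma}$ compensates for the wedge. Two further sellers compensate for the reduced trade. As in~\cite{CGJ26}, we compare the markets one price threshold at a time. Their calculation uses independence, so we instead fix the whole population and randomize only the traders' roles. A switching argument then gives the constant two.

\subsubsection{Lower Bound}
Suppose that one buyer has signal $z$ and all other signals are zero. That buyer must compensate the seller for the news he brings. Truthfulness turns this requirement into a differential inequality, which forces his probability of trade below $(z/\eps)^\beta$. Priors under which informed traders are rare concentrate the GFT on such profiles.

\subsubsection{Extension to Multi-Unit Traders}
We compare the $k$-th buyer unit with the $(k+2Q-1)$-th seller unit, soften the test as before, and add a fixed spread of $3\eps$. Every price paid is then at least every price received. For smooth markets, resampling one seller shows that the gaps between costs near the clearing price have expected length $O(1/T)$.

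\subsection{Related Work}\label{subsec:related}

\paragraph{Competition complexity and GFT with private values.}
Our starting point is the line of work~\cite{BGG20,CLMZ24,CGJ26}. We take the threshold decomposition of GFT from~\cite{CGJ26}. Counting buyers among the top positions of a random ordering goes back to the identical-distribution argument of~\cite{BGG20}. A separate line approximates the first best with prior-dependent mechanisms. The tight ratio $1/2$ is now known for bilateral trade~\cite{LQRW26}, matching markets~\cite{BLWZ26}, and multidimensional markets~\cite{BCWWX26}. Setting aside a few units to balance the budget with multi-unit traders appears in the padding method of Chu~\cite{Chu09}.

\paragraph{Two-sided markets with interdependent values.}
The closest work is that of Kojima and Yamashita~\cite{KY17}, whose groupwise-price mechanism divides a multi-unit market into separately priced groups. Matsushima~\cite{Mat05} also prices groups of traders using other groups' reports. Our mechanisms keep the market whole. Reny and Perry~\cite{RP06} and Satterthwaite, Williams, and Zachariadis~\cite{SWZ22} study Bayesian equilibria of standard double auctions, in which traders must know the prior. Dobzinski et al.~\cite{DEGST25} study Bayesian welfare approximation in interdependent bilateral trade.

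\paragraph{Interdependent values in one-sided markets.}
Charging a winner her value at her threshold signal is the generalized Vickrey rule~\cite{Mas92,Aus99,RT16}. Our influence condition is the $c$-single-crossing condition of Eden, Feldman, Fiat, and Goldner~\cite{EFFG18}, who study $c\ge1$, taken in the range $c<1$. It is also a form of informational smallness, in the spirit of McLean and Postlewaite~\cite{MP02}. Power-law quantity schedules are familiar from signaling models such as that of DeMarzo and Duffie~\cite{DD99}.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:upper} proves Theorems~\ref{thm:mech} and~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}, with the analysis of smooth markets in Appendix~\ref{app:smooth}.

\section{Model and Preliminaries}\label{sec:model}

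There are $M$ unit-demand buyers and $N$ unit-supply sellers of a homogeneous good. Trader $i$ observes a signal $t_i$ in some subset of $\mathbb R$, and the set of profiles is the product of these sets. Her value, or her cost if she is a seller, is $v_i(t)$. All functions are measurable. Until Section~\ref{sec:multi}, we assume that $v_i(t)-v_j(t)\le1$ for every buyer $i$, seller $j$, and profile $t$. This bound is not needed when $\eps=0$.

\begin{definition}[Influence]\label{def:infl}
The market has \emph{influence at most $\eps\in[0,1)$} if, whenever $t'$ is obtained from $t$ by raising $t_i$, we have $v_i(t')\ge v_i(t)$ and
\[
0\le v_l(t')-v_l(t)\le\eps\bigl(v_i(t')-v_i(t)\bigr)\qquad\text{for all }l\ne i.
\]
\end{definition}

At a given profile, we sort the buyers as $b^{(1)}\ge\dots\ge b^{(M)}$ and the sellers as $s^{(1)}\le\dots\le s^{(N)}$, breaking ties by index. Beyond these ranges, $b^{(k)}:=-\infty$ and $s^{(k)}:=+\infty$. The \emph{gain} of pair $k$ is $g_k:=b^{(k)}-s^{(k)}$, and the first-best GFT is $\sum_kg_k^+$. The rule $\STR$ trades the pairs $k$ with $b^{(k)}\ge s^{(k+1)}$. These are the first $r$ pairs, for some $r\ge0$.

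\subsection{Mechanisms and Incentives}

A mechanism maps reported signals to trade probabilities $x_i\in[0,1]$ and expected payments $p_i$. The buyers' probabilities and the sellers' probabilities must have the same sum. If the true profile is $t$ and the reports are $t'$, a buyer's utility is $v_i(t)x_i(t')-p_i(t')$ and a seller's is $p_j(t')-v_j(t)x_j(t')$.

The mechanism is \emph{EPIC} if, at every profile, truthful reporting is optimal for each trader when the others report truthfully. With private values this is dominant-strategy incentive compatibility. It is \emph{IR} if truthful utilities are nonnegative at every profile. It is \emph{WBB} if, at every profile, buyers' expected payments cover sellers' expected receipts. It is \emph{prior-independent} if it does not depend on the distribution of $t$.

\subsection{The Benchmark and Dominance}

Let $g_k^0$ be the gains of the pairs formed from the $m+n$ incumbents alone, with values evaluated at the full profile $t$. Define
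\[
\OPT(m,n):=\E\sum_k(g_k^0)^+.
\]
The benchmark thus receives the recruits' information for free. Withholding that information could only lower it.

We assume $\OPT(m,n)>0$. The \emph{typical gain} $\delta^*\in(0,1]$ is defined by
\[
\ln\frac1{\delta^*}:=\frac{1}{\OPT(m,n)}\,\E\sum_{k:\,g_k^0>0}g_k^0\ln\frac1{g_k^0}.
\]
Jensen's inequality, applied to the distribution that weights each trade by its gain, shows that $\delta^*$ is at least $\OPT(m,n)$ divided by the expected number of positive-gain trades. It also gives
\begin{equation}\label{eq:jensen}
\E\sum_k\bigl((g_k^0)^+\bigr)^{1+\gamma}\ \ge\ (\delta^*)^{\gamma}\,\OPT(m,n).
\end{equation}

\begin{definition}[Dominance]\label{def:dom}
The market satisfies \emph{dominance} if its random vector of values can be generated as follows.
\begin{enumerate}[itemsep=1pt]
\item Draw, from any distribution, a \emph{population} $\bar b_1\ge\dots\ge\bar b_{M+N}$ and $\bar s_1\ge\dots\ge\bar s_{M+N}$ with $\bar b_a\ge\bar s_a$ for all $a$.
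\item Independently, assign the traders to positions $1,\dots,M+N$ uniformly at random. A buyer in position $a$ gets $\bar b_a$, and a seller in position $a$ gets $\bar s_a$.
\item Add a common number to all values. It may depend arbitrarily on the previous steps.
\end{enumerate}
\end{definition}

Independent private values drawn from $F_B$ and $F_S$, where $F_B$ first-order stochastically dominates $F_S$, satisfy dominance: sort $M+N$ uniform quantiles and apply $F_B^{-1}$ and $F_S^{-1}$. So does $v_i(t)=t_i+h(t)$ with such signals and any function $h$. For example, $h$ may depend only on the sellers' signals. A third example has exchangeable signals and $v_i(t)=V(t_i;t_{-i})$, where $V$ is symmetric in $t_{-i}$ and a higher signal means a higher value, as in~\cite{MW82}. In that case $\bar b=\bar s$.

\section{Upper Bound: Softening Trade Reduction}\label{sec:upper}

We first define the mechanism and prove that it is truthful. We then bound its deficit, and finally compare it with the original market.

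\subsection{The Mechanism}

\begin{definition}[Soft $\STR$]\label{def:soft}
Draw $\Delta\in[0,1]$ independently of the reports, with $\Pr[\Delta\le y]=y^\gamma$. If $\eps=0$, set $\Delta:=0$. Compute all values at the reported profile. Pair $k$ trades if and only if
\[
b^{(k)}\ \ge\ \theta_k:=\max\bigl\{\,s^{(k)}+\Delta,\ \ (1-\eps)s^{(k+1)}+\eps s^{(k)}\,\bigr\},
\]
where $\theta_k:=+\infty$ for $k\ge N$. A trading buyer $i$ pays the infimum of $v_i(t_i',t_{-i})$ over the reports $t_i'$ at which he trades. A trading seller receives the corresponding supremum. Nobody else pays or is paid.
\end{definition}

Since $\theta_k$ is non-decreasing in $k$, the trading pairs form a prefix. The prices are finite by Lemma~\ref{lem:prices} below. At $\eps=0$ the mechanism is $\STR$.

\begin{lemma}\label{lem:ic}
For every fixed $\Delta\ge0$, Soft $\STR$ is EPIC and IR.
\end{lemma}

\begin{proof}
We first show that the allocation is monotone. Primes denote quantities after a change of signal.

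Suppose that a trading buyer of rank $k$ raises his signal, and his value rises by $d$. If $d=0$, no value changes. Otherwise all other values rise by at most $\eps d<d$. His new rank is therefore some $k'\le k$, and his new value is at least $\theta_k+d\ge\theta'_k\ge\theta'_{k'}$. He still trades.

Suppose that a trading seller of rank $k$ lowers her signal, and her cost falls by $d>0$. All other values fall by between $0$ and $\eps d$, so her new rank is some $k'\le k$. We have $s'^{(k')}=s^{(k)}-d$ and $s'^{(k'+1)}\le s^{(k+1)}$. Hence
\[
\theta'_{k'}\le\theta_k-\eps d\le b^{(k)}-\eps d\le b'^{(k')},
\]
and she still trades.

A trader's price does not depend on her own report. By monotonicity, a buyer's value is at least his price at the signals where he trades, and at most his price at the others. Truthful reporting is therefore optimal and gives nonnegative utility. The same holds for sellers with the inequalities reversed.
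\end{proof}

\subsection{Balancing the Budget}

Fix a profile $t$ and a wedge $\Delta$ at which exactly $k\ge1$ pairs trade. Call the outcome \emph{reduced} if $g_{k+1}\ge\Delta$. Define the reference prices
\[
P_B:=\max\{\theta_k,\,b^{(k+1)}\},\qquad
P_S:=\begin{cases}b^{(k+1)}-\Delta&\text{if reduced},\\ \min\{s^{(k+1)},\,b^{(k)}-\Delta\}&\text{otherwise}.\end{cases}
\]
The next lemma says that interdependence inflates each trader's rent over these prices by a factor of at most $1/(1-\eps)$.

\begin{lemma}\label{lem:prices}
A trading buyer $i$ has utility at most $(v_i(t)-P_B)/(1-\eps)$. A trading seller $j$ has utility at most $(P_S-v_j(t))/(1-\eps)$.
\end{lemma}

\begin{proof}
Suppose that buyer $i$ lowers his signal, still trades, and has rank $\rho$ at the new profile $t'$. Let $d:=v_i(t)-v_i(t')$ and
\[
p:=v_i(t')+\eps d=v_i(t)-(1-\eps)d.
\]
His utility at $t$ is the supremum of such $d$, so it suffices to show that $p\ge P_B$.

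Every other value is higher at $t$ than at $t'$ by at most $\eps d$. Since $i$ trades at $t'$, this gives $p\ge\theta_\rho$. It also shows that at most $\rho-1$ other buyers have value above $p$ at $t$, so $p\ge b^{(\rho+1)}$. There are three cases.
\begin{itemize}[itemsep=1pt]
\item If $\rho<k$, then $p\ge b^{(k)}\ge P_B$.
\item If $\rho=k$, the two bounds together give $p\ge P_B$.
\item If $\rho>k$, then $p\ge\theta_{k+1}\ge P_B$, because pair $k+1$ does not trade at $t$.
\end{itemize}

Now suppose that seller $j$ raises her signal, still trades, and has rank $\rho$ at $t'$. Let $d:=v_j(t')-v_j(t)$ and $q:=v_j(t')-\eps d=v_j(t)+(1-\eps)d$. It suffices to show that $q\le P_S$. The same reasoning gives $q\le b^{(\rho)}-\Delta$ and $q\le s^{(\rho+1)}$.

If $\rho\le k$, then $q\le\min\{s^{(k+1)},b^{(k)}-\Delta\}$; for $\rho<k$ this uses $s^{(k)}\le b^{(k)}-\Delta$. If $\rho>k$, then $q\le b^{(k+1)}-\Delta$. In both the reduced and the unreduced case, $P_S$ is the larger of these two bounds.
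\end{proof}

\begin{lemma}\label{lem:budget}
At every profile, the expected profit of Soft $\STR$ is nonnegative.
\end{lemma}

\begin{proof}
Let $k=k(\Delta)$ be the number of trades, let $G:=g_1+\dots+g_k$, and let $\sigma:=P_B-P_S$. When $k=0$, all products with $k$ are zero. Profit equals $G$ minus the traders' utilities. By Lemma~\ref{lem:prices}, it is at least
\[
G-\frac{G-k\sigma}{1-\eps}=\frac{k\sigma-\eps G}{1-\eps}.
\]
So we must show that $\E[k\sigma]\ge\eps\,\E[G]$.

\emph{Step 1: the spread.} In the reduced case, $\sigma\ge\Delta$. In the unreduced case,
\begin{equation}\label{eq:spread}
\sigma\ \ge\ \max\bigl\{\,g_{k+1},\ \ 2\Delta-g_k,\ \ -\eps(g_k-\Delta)\,\bigr\}.
\end{equation}
The first bound uses $P_B\ge b^{(k+1)}$ and $P_S\le s^{(k+1)}$. The second uses $P_B\ge s^{(k)}+\Delta$ and $P_S\le b^{(k)}-\Delta$. For the third, $P_B\ge(1-\eps)P_S+\eps s^{(k)}$, so $\sigma\ge-\eps(P_S-s^{(k)})\ge-\eps(g_k-\Delta)$. When $\eps=0$ we have $\sigma\ge0$, and we are done. Assume from now on that $\eps>0$.

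Let $r_\eps$ be the number of pairs satisfying $b^{(l)}\ge(1-\eps)s^{(l+1)}+\eps s^{(l)}$. Pair $l$ trades exactly when $l\le r_\eps$ and $\Delta\le g_l$. For these pairs $0\le g_l\le1$. Therefore
\begin{equation}\label{eq:moments}
\E[G]=\sum_{l\le r_\eps}g_l^{1+\gamma}=:\Phi,\qquad
\E[k\Delta]=\frac{\gamma}{1+\gamma}\Phi,\qquad
\E[G-k\Delta]=\frac{\Phi}{1+\gamma}.
\end{equation}

\emph{Step 2: the case $\eps\ge1/11$.} We have $\sigma\ge2\Delta-g_k$ in both the reduced and the unreduced case, because $g_k\ge\Delta$. Since $kg_k\le G$,
\[
\E[k\sigma]\ge\E[2k\Delta-G]=\frac{\gamma-1}{\gamma+1}\Phi.
\]
This is at least $\eps\Phi$ exactly when $\gamma(1-\eps)\ge1+\eps$, that is, when $\eps\ge1/11$.

\emph{Step 3: the case $\eps\le1/10$.} Put $\bar\sigma:=\sigma+\eps(g_k-\Delta)$. We claim that $\E[k\bar\sigma]\ge\frac14\E[k\Delta]$. On reduced outcomes $\bar\sigma\ge\Delta$, so only unreduced outcomes need attention.

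Fix $1\le k\le r_\eps$ and let $h:=\max\{g_{k+1},0\}$. Apart from $\Delta=0$, the wedges that give an unreduced outcome with $k$ trades form the interval $(h,g_k]$. Suppose that it is nonempty. On it, \eqref{eq:spread} gives
\[
\bar\sigma\ge\varphi(\Delta):=\max\{h,\,2\Delta-g_k\}\ge0.
\]
The uniform average of $\varphi$ on the interval is $h+(g_k-h)/4\ge g_k/4$. Both $\varphi$ and $y^\gamma$ are non-decreasing, so Chebyshev's integral inequality yields
\[
\int_h^{g_k}\varphi(y)\,\gamma y^{\gamma-1}\,dy\ \ge\ \frac1{g_k}\int_h^{g_k}\varphi(y)\,\gamma y^{\gamma}\,dy\ \ge\ \frac14\int_h^{g_k}y\cdot\gamma y^{\gamma-1}\,dy.
\]
Multiplying by $k$ and summing proves the claim.

Finally, $k\sigma\ge k\bar\sigma-\eps(G-k\Delta)$. By~\eqref{eq:moments},
\[
\E[k\sigma]\ge\frac{\gamma/4-\eps}{1+\gamma}\,\Phi.
\]
This is at least $\eps\Phi$ exactly when $\gamma(1-4\eps)\ge8\eps$, that is, when $\eps\le1/10$. Steps 2 and 3 together cover all $\eps\in(0,1)$.
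\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mech}]
Lemmas~\ref{lem:ic} and~\ref{lem:budget} give EPIC, IR, and WBB. For $\eps=0$ the mechanism is $\STR$. For $\eps>0$, every pair that $\STR$ trades passes the softened test, so $r_\eps\ge r$. The bound on GFT now follows from~\eqref{eq:moments}.
\end{proof}

\subsection{Two Sellers Pay for the Reduced Trade}

We now assume dominance. The common shift in Definition~\ref{def:dom} changes neither the gains nor $r$, so we omit it. Fix the population, a threshold $x\in\mathbb R$, and a number $\Delta\ge0$. Define:
\begin{itemize}[itemsep=1pt]
\item $X$, the number of buyers with value at least $x$;
\item $Y$, the number of sellers with cost at most $x-\Delta$;
\item $Y^-$, the same count as $Y$ among the first $N-2$ sellers only.
\end{itemize}
The only remaining randomness is the assignment of traders to positions.

\begin{lemma}\label{lem:two}
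If $3\le N\le M+2$, then $\E\min\{X,Y,r\}\ge\E\min\{X,Y^-\}$.
\end{lemma}

\begin{proof}
By the ordering of the population, $X$ counts the buyers in a fixed set $\mathcal A$ consisting of the top $a$ positions. Likewise, $Y$ counts the sellers in a fixed set $\mathcal Z$ consisting of the bottom $z$ positions.

Let $H$ be the number of buyers in the top $N-1$ positions. The other $M+1$ positions then contain exactly $H+1$ sellers. If $H\ge1$, this gives $b^{(H)}\ge\bar b_{N-1}\ge\bar s_{N-1}\ge s^{(H+1)}$. Hence $r\ge H$ always.

\emph{Case 1: $a\le N-1$.} Here $X\le H\le r$, and the inequality holds for every assignment.

\emph{Case 2: $a\ge N$ and $z\le M+1$.} Here $X\ge H$ and $Y\le H+1$. Therefore
\[
\min\{X,Y,r\}\ge Y-\I[Y=H+1].
\]
We have $Y=H+1$ exactly when no seller occupies any of the bottom $M+1$ positions outside $\mathcal Z$. The probability of this event is
\[
\frac{\binom{N-1+z}{N}}{\binom{M+N}{N}}=\prod_{i=0}^{N-1}\frac{z+i}{M+1+i}\le\frac z{M+1}\le\frac{2z}{M+N}=\E[Y-Y^-].
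\]
So $\E\min\{X,Y,r\}\ge\E[Y^-]$, which suffices.

\emph{Case 3: $a\ge N$ and $z\ge M+2$.} We have $r\ge\min\{X,Y-1\}$, because $l\le\min\{X,Y-1\}$ implies $b^{(l)}\ge x\ge s^{(l+1)}$. Condition on the set of positions held by buyers, which determines $X$, $Y$, and $r$. The conditional mean of $Y^-$ is $(1-2/N)Y$.

If $Y>X$, then $\min\{X,Y,r\}=X\ge\min\{X,Y^-\}$. If $Y\le X$, then $\min\{X,Y,r\}\ge Y-1$, which exceeds the conditional mean of $Y^-$ by $2Y/N-1$. It therefore suffices to prove that
\begin{equation}\label{eq:condmean}
\E[\,Y\mid Y\le X\,]\ge N/2
\end{equation}
whenever the conditioning event is possible.

Let $w_y$ be the number of buyer sets with $Y=y\le X$. It vanishes unless $2\le y\le M$, since $Y\ge z-M\ge2$. In the present case $\mathcal A\cup\mathcal Z$ contains every position.

Take a set counted by $w_y$, and swap one of the $N-y$ sellers outside $\mathcal Z$ with a buyer in $\mathcal Z$. This raises $Y$ by one and does not lower $X$. At least $M-y$ choices of the buyer produce a set counted by $w_{y+1}$:
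\begin{itemize}[itemsep=1pt]
\item if $X>y$, any of the $z-y$ buyers in $\mathcal Z$ will do;
\item if $X=y$, any of the $M-y$ buyers outside $\mathcal A$ will do, since then $X$ also rises by one.
\end{itemize}
Conversely, a set counted by $w_{y+1}$ has $y+1$ sellers in $\mathcal Z$ and $y+1+M-z\le y-1$ buyers outside $\mathcal Z$. It thus arises from at most $(y+1)(y-1)$ swaps. Hence
\[
w_y(M-y)(N-y)\le w_{y+1}(y+1)(y-1)\qquad(y\ge2).
\]
Summing over $y$ gives $\sum_yw_y(M-y)(N-y)\le\sum_yw_y\,y(y-2)$. The quadratic terms cancel, leaving
\[
\E[\,Y\mid Y\le X\,]\ \ge\ \frac{MN}{M+N-2}\ \ge\ \frac N2 .
\]
This is~\eqref{eq:condmean}.
\end{proof}

\subsection{Comparing with the Original Market}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be the measure $\gamma(1+\gamma)\Delta^{\gamma-1}d\Delta$ on $(0,\infty)$, or the unit mass at $0$ if $\gamma=0$. Then
\[
(g_k^+)^{1+\gamma}=\int(g_k-\Delta)^+\,d\nu(\Delta)=\iint\I\bigl[k\le\min\{X,Y\}\bigr]\,dx\,d\nu(\Delta).
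\]
Let $X_0$ and $Y_0$ be the counts $X$ and $Y$ among incumbents. The same identity holds for $g_k^0$ with $X_0$ and $Y_0$.

Condition on the population, on the set of positions of the buyers, and on the set of positions of the first $N-2$ sellers. The incumbents occupy uniformly random subsets of these sets. So $X_0$ and $Y_0$ have conditional means $\frac mMX$ and $\frac n{N-2}Y^-$. By concavity of the minimum and~\eqref{eq:size},
\[
\E\min\{X_0,Y_0\}\le\delta^{\gamma}\,\E\min\{X,Y^-\}.
\]
Apply Theorem~\ref{thm:mech}, Lemma~\ref{lem:two}, this inequality, and~\eqref{eq:jensen}, in that order. All integrands are nonnegative, so Tonelli's theorem gives
\begin{align*}
\GFT&\ge\iint\E\min\{X,Y,r\}\,dx\,d\nu\ \ge\ \iint\E\min\{X,Y^-\}\,dx\,d\nu\\
&\ge\delta^{-\gamma}\iint\E\min\{X_0,Y_0\}\,dx\,d\nu\ =\ \delta^{-\gamma}\,\E\sum_k\bigl((g_k^0)^+\bigr)^{1+\gamma}\ \ge\ \OPT(m,n).
\end{align*}

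For the second statement, let $M=m+c$ and $N=n+c+2$, and take $\eps=\lambda/(M+N)$. Since $N\ge c\ge\lambda$, we have $\gamma=12\lambda/(M+N-\lambda)\le12\lambda/M$. Hence
\[
\ln\frac{N-2}{n}\ \ge\ \ln\frac Mm\ \ge\ \frac cM\ \ge\ \gamma\ln\frac1\delta .
\]
Also $N\le M+2$, so~\eqref{eq:size} holds.
\end{proof}

\section{Tightness: The Cost of One Informed Trader}\label{sec:lower}

Consider the linear market~\eqref{eq:linear}. A trade between buyer $i$ and seller $j$ gains $t_i-t_j$, and i.i.d.\ signals satisfy dominance. Write $ze_i$ for the profile at which buyer $i$ has signal $z$ and every other signal is zero.

\begin{lemma}\label{lem:one}
Every EPIC, IR, and WBB mechanism satisfies $x_i(ze_i)\le(z/\eps)^\beta$ for every buyer $i$ and every $z\in(0,1]$.
\end{lemma}

\begin{proof}
Let $x(y)$ and $U(y)$ be buyer $i$'s trade probability and utility at $ye_i$. His value there is $(1+\beta)y$, and every other value is $\beta y$. The GFT is therefore $y\,x(y)$. By WBB, the utilities sum to at most the GFT. By IR for the other traders,
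\begin{equation}\label{eq:rent}
U(y)\le y\,x(y).
\end{equation}

EPIC gives $U(y)\ge U(z)+(1+\beta)(y-z)x(z)$ for all $y,z\in[0,1]$. So $U$ is convex and Lipschitz, and $U'=(1+\beta)x$ almost everywhere. With~\eqref{eq:rent}, this gives $yU'(y)\ge(1+\beta)U(y)$ almost everywhere. Thus $U(y)/y^{1+\beta}$ is non-decreasing on $(0,1]$. Since $U(1)\le1$, we obtain $U(y)\le y^{1+\beta}$.

The lemma is trivial for $z>\eps$. For $z\le\eps$, take $y=z/\eps$. Using $U(z)\ge0$ and $(1+\beta)(1-\eps)=1$, we get
\[
y^{1+\beta}\ge U(y)\ge(1+\beta)(y-z)\,x(z)=y\,x(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (a), observe that at $ze_i$ we have $r\ge1$ and $g_1=z$. The mechanism's GFT there is at most $\eps^{-\beta}z^{1+\beta}$. Let $z\to0$.

For (b) and (c), fix $z\in(0,1)$ and $w\in(0,1]$. Let each signal independently equal $1$ with probability $(1-w)p$, equal $z$ with probability $wp/z$, and equal $0$ otherwise. We let $p\to0$ with everything else fixed.

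Profiles with two or more nonzero signals have total probability $O(p^2)$. Among the remaining profiles, positive GFT is possible only when a buyer has the nonzero signal. Therefore
\[
\OPT(m,n)=mp+O(p^2)\qquad\text{and}\qquad \ln(1/\delta^*)\to w\ln(1/z).
\]
By Lemma~\ref{lem:one},
\begin{equation}\label{eq:ratio}
\limsup_{p\to0}\frac{\GFT}{\OPT(m,n)}\ \le\ \frac Mm\Bigl(1-w\bigl(1-(z/\eps)^\beta\bigr)\Bigr).
\end{equation}
Taking $w=1$ and $z$ small proves (b).

For (c), let $\ell:=\ln(1/\delta)$ and choose
\[
z:=\min\{\delta,\eps^2\},\qquad w:=\frac{\ell}{2\ln(1/z)}\le\frac12.
\]
Then $\ln(1/\delta^*)\to\ell/2$, so $\delta^*\ge\delta$ for small $p$. Since $z/\eps\le\sqrt z$, we have $(z/\eps)^\beta\le e^{-u}$, where
\[
u:=\tfrac\beta2\ln(1/z)=\max\{\beta\ell/2,\ \beta\ln(1/\eps)\}.
\]
The hypothesis on $n$ gives $\eps\le\lambda/(2n)\le1/2$, so $\beta\ell\le2\eps\ell\le1$. Also $\beta\ln(1/\eps)\le1$, because $\ln(1/\eps)\le(1-\eps)/\eps$. Thus $u\le1$, and
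\[
w(1-e^{-u})\ge\frac{wu}2=\frac{\beta\ell}8\ge\frac{\eps\ell}8.
\]
Each side has fewer than $\lambda\ell/24\le n$ recruits, so $M+N\le3M$. It follows that
\[
1-\frac nM<\frac{\lambda\ell}{24M}\le\frac{\lambda\ell}{8(M+N)}=\frac{\eps\ell}8.
\]
The right-hand side of~\eqref{eq:ratio} is therefore strictly less than $1$.
\end{proof}

\section{Extension to Multi-Unit Traders}\label{sec:multi}

Each trader now has between $1$ and $Q$ \emph{units}. A unit has a marginal value or marginal cost in $[0,1]$ that depends on $t$. A buyer's marginal values are non-increasing across his units, and a seller's marginal costs are non-decreasing across hers. Utilities are sums over traded units, net of payments.

Influence at most $\eps$ now means the following. Raising $t_i$ weakly raises all marginal values and costs. No unit of another trader rises by more than $\eps$ times the rise of any one of $i$'s own units.

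We let $b^{(k)}$ and $s^{(k)}$ denote sorted \emph{units}, with ties broken by trader and then by unit number. Put $L:=2Q-1$. The mechanism trades pair $k$ if and only if $s^{(k+L)}$ is finite and
\begin{equation}\label{eq:multi}
b^{(k)}\ \ge\ (1-\eps)s^{(k+L)}+\eps s^{(k)}+3\eps.
\end{equation}
Each traded unit has its own threshold price. For a buyer's unit, this is the infimum of its value over the owner's reports at which it trades. For a seller's unit, it is the corresponding supremum.

\begin{proof}[Proof of Theorem~\ref{thm:multi}(a)]
\emph{Incentives.} The trading pairs form a prefix, so each trader trades a prefix of her units. The monotonicity proof of Lemma~\ref{lem:ic} applies to each unit, with $s^{(k+L)}$ in place of $s^{(k+1)}$. Indeed, a trader's own units keep their relative order, and the other traders' units move by at most $\eps$ times as much as the unit in question.

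Prices do not depend on the owner's report. Truthful reporting trades every unit that yields positive utility at its price and none that yields negative utility. This proves EPIC and IR.

\emph{Budget.} Fix $t$, a traded buyer unit, and a traded seller unit. Suppose that the buyer unit still trades after its owner lowers his signal, and that it then has value $u$ and rank $\rho$. Separately, suppose that the seller unit still trades after its owner raises her signal, and that it then has cost $w$ and rank $\rho'$. It suffices to show that $u\ge w$, since then every price paid is at least every price received.

In each deviation, the other traders' units move by at most $\eps$. The deviator owns at most $Q$ units. In terms of the order statistics at $t$, the two ranks therefore give
\[
u\ge b^{(\rho+Q)}-\eps,\qquad w\le s^{(\rho'+Q)}+\eps.
\]
The right-hand side of~\eqref{eq:multi} is at least $s^{(k+L)}+2\eps$ and at least $s^{(k)}+3\eps$. Applying these bounds at the two deviations gives
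\[
u\ge s^{(\rho+L)}+\eps,\qquad w\le b^{(\rho')}-2\eps.
\]
If $\rho+L\ge\rho'+Q$, then $u\ge s^{(\rho'+Q)}+\eps\ge w$. Otherwise $\rho+Q\le\rho'$, and $u\ge b^{(\rho')}-\eps\ge w$.

\emph{Efficiency.} If $g_{k+L}\ge3\eps$, then $b^{(k)}\ge s^{(k+L)}+3\eps$, so pair $k$ trades. Thus at most $L$ pairs with gain at least $3\eps$ are lost. No pair with negative gain trades. The total loss is at most $L+3\eps Q\min\{M,N\}\le(2+2\lambda)Q$.
\end{proof}

This yields a recruitment bound that needs no dominance assumption.

\begin{corollary}
Let $m\ge n$. Suppose that the joint law of the marginal values and costs is invariant under permuting the buyers and under permuting the sellers. With $c\ge(2+2\lambda)Qm/\OPT(m,n)$ recruits on each side, the mechanism~\eqref{eq:multi} has expected GFT at least $\OPT(m,n)$.
\end{corollary}

\begin{proof}
The first-best GFT is $\int\min\{X,Y\}\,dx$, where $X$ and $Y$ now count units and $\Delta=0$. The sampling step in the proof of Theorem~\ref{thm:main} shows that the expected first best of the enlarged market is at least $(1+c/m)\OPT(m,n)$. Subtract the loss bound of Theorem~\ref{thm:multi}(a).
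\end{proof}

We finally define the markets in Theorem~\ref{thm:multi}(b). Let $T:=M+N$, and let $U$ be the total number of buyer units. Let $\pi(t)$ be the $(U+1)$-th smallest value among all buyer and seller units. It is a market-clearing price.

\begin{definition}[Smooth Market]\label{def:smooth}
A market is \emph{$\kappa$-smooth} if $\lambda\le\kappa$, the signals are independent, and the following hold.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For every seller $j$ and every $t_{-j}$, the cost of each of her units has density at most $\kappa$.
\item With probability at least $1-\kappa/T$ over $t$, there are at least $T/\kappa$ sellers $j$ whose first-unit cost, given $t_{-j}$, has density at least $1/\kappa$ on $[\pi(t)-1/\kappa,\ \pi(t)+1/\kappa]$.
\end{enumerate}
\end{definition}

Condition (ii) says that the clearing price is usually interior to the range of costs. No symmetry is assumed. The constant in Theorem~\ref{thm:multi}(b) depends only on $\kappa$ and $Q$. By conditioning, the result also covers signals that satisfy the definition given an unknown state.

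\appendix

\section{Omitted Proof from Section~\ref{sec:multi}}\label{app:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:multi}(b)]
We write $C$ for constants that depend only on $\kappa$ and $Q$. Let $\tau:=3\eps\le3\kappa/T$. By part (a), the loss is always at most $C$. We may therefore assume that $T$ is large enough that $\tau\le1/(2\kappa)$.

\paragraph{Step 1: the loss is controlled by the costs near $\pi$.}
Let $J$ be the number of seller units with cost in $[\pi-\tau,\pi]$. Let $W^+$ be the largest number in $[0,1/(2\kappa)]$ such that the window $(\pi,\pi+W^+)$ contains fewer than $L$ seller units. Define $W^-$ in the same way for the window $(\pi-\tau-W^-,\pi-\tau)$. We claim that
\begin{equation}\label{eq:lossbound}
\text{loss}\le C\bigl(\tau(J+1)+W^++W^-\bigr).
\end{equation}
This is immediate if either $W^+$ or $W^-$ equals $1/(2\kappa)$, so suppose that neither does.

Let $A$ be the number of seller units with cost below $\pi-\tau$. Since $\pi$ clears the market, there is an efficient quantity $K$ with $A\le K\le A+J$ and $b^{(K)}\ge\pi$. Every pair $l\le A-L$ satisfies~\eqref{eq:multi} and trades. Every untraded pair has $g_l\le s^{(l+L)}-s^{(l)}+\tau$. Summing this bound over $A-L<l\le A+J$ and telescoping, the loss is at most
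\[
\tau(J+L)+L\bigl(s^{(A+J+L)}-s^{(A-L+1)}\bigr)\le\tau(J+L)+L(W^++W^-+\tau).
\]
This proves~\eqref{eq:lossbound}.

\paragraph{Step 2: few units are near the margin.}
Let $\omega_q(t)$ be the $q$-th smallest value among all units, so that $\pi=\omega_{U+1}$. Order statistics with indices below or above the valid range are taken to be $0$ or $1$, respectively. Put $R:=\tau+2\eps$. We claim that, for each fixed $q$, the expected number of seller units within distance $R$ of $\omega_q(t)$ is at most $C$.

Fix a seller $j$ and $t_{-j}$. Let $y_1\le y_2\le\cdots$ be the values of the other traders' units when $j$ has some fixed reference signal. Changing $t_j$ moves each of these values by at most $\eps$. So $\omega_q(t)$ is within $\eps$ of one of $y_{q-Q},\dots,y_q$, unless $j$ is the only trader who owns a unit of value $\omega_q(t)$. At each profile this exception applies to at most one seller, who contributes at most $Q$ units.

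By condition (i), a given unit of $j$ lies within $R+\eps$ of one of $y_{q-Q},\dots,y_q$ with probability at most $2\kappa(Q+1)(R+\eps)\le C/T$. Summing over at most $QT$ units proves the claim. In particular, $\E[J]\le C$.

Now define
\[
I(t):=\bigl[\,\omega_{U+1-Q}(t)-R,\ \ \omega_{U+1+Q}(t)+R\,\bigr].
\]
Fewer than $2Q$ units lie strictly between the two order statistics. So the expected number of seller units in $I(t)$ is at most $C$.

Call seller $j$ \emph{close} at $t$ if her first-unit cost $y$ lies in $I(t)$, or if fewer than $L$ units of other sellers lie outside $I(t)$ and weakly between $I(t)$ and $y$. At most $L$ close sellers have their first unit on each side of $I(t)$. The expected number of close sellers is therefore at most $C$.

\paragraph{Step 3: the windows are short.}
Draw $t$, and obtain $t'$ by resampling the signal of seller $j$. Then $t'$ has the same law as $t$. The symbols $\pi$ and $W^\pm$ continue to refer to $t$.

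Between $t$ and $t'$, at most $Q$ units move by more than $\eps$. Hence
\[
\omega_{U+1-Q}(t')-\eps\le\pi\le\omega_{U+1+Q}(t')+\eps,
\]
and so $I(t')$ contains $[\pi-\tau-\eps,\ \pi+\tau+\eps]$.

Suppose that $j$'s first-unit cost $y$ at $t'$ lies in
\begin{equation}\label{eq:windows}
(\pi,\ \pi+W^+-\eps)\ \cup\ (\pi-\tau-W^-+\eps,\ \pi-\tau),
\end{equation}
but not in $I(t')$. Consider a unit of another seller that, at $t'$, lies outside $I(t')$ and weakly between $I(t')$ and $y$. At $t$, that unit lay in the corresponding window from Step 1. There are fewer than $L$ such units. So whenever $y$ lies in~\eqref{eq:windows}, seller $j$ is close at $t'$.

Let $\mathcal E$ be the event in condition (ii). Given $t\in\mathcal E$, at least $T/\kappa$ sellers each land in~\eqref{eq:windows} with probability at least $(W^++W^--2\eps)/\kappa$ when resampled. Summing over sellers and using Step 2,
\[
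C\ \ge\ \sum_j\Pr[\,j\text{ is close}\,]\ \ge\ \frac T{\kappa^2}\,\E\bigl[(W^++W^--2\eps)\,\I[\mathcal E]\bigr].
\]
Since $\eps\le\kappa/T$, $\Pr[\mathcal E^c]\le\kappa/T$, and $W^++W^-\le1/\kappa$, we conclude that $\E[W^++W^-]\le C/T$. Taking expectations in~\eqref{eq:lossbound} shows that the expected loss is at most $C/T$.
\end{proof}

\end{document}
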